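\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathbb{II}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}

\title[Critical metrics of the volume functional]{Rigidity and reverse isoperimetric inequalities\\ for critical metrics of the volume functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact three-dimensional $V$-static manifold is a geodesic ball in a space form if and only if a single boundary integral is positive. No assumption is made on the interior curvature, the topology or the sign of the scalar curvature. This gives an optimal area gap for geodesic balls, and it proves the three-dimensional Besse conjecture under a curvature condition along one level set of the potential. The proof rests on a sharp Sobolev inequality for the drifted Laplacian. By a different method, we bound the boundary area of four-dimensional critical metrics with nonnegative scalar curvature, with equality only for Euclidean balls. In particular, scalar flat $V$-static manifolds of dimensions three and four satisfy the reverse of the Euclidean isoperimetric inequality.
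\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M^n,g)$, $n\geq3$, be a compact connected Riemannian manifold with nonempty, possibly disconnected, boundary. We call $(M^n,g,f)$ a compact \emph{$V$-static manifold} if $f$ is a smooth function such that
\begin{equation}\label{VS}
\begin{cases}
\mathcal L_g^*(f):=-(\Delta f)g+\nabla^2f-f\Ric=\kappa g&\text{in }M,\\
f>0&\text{in }\operatorname{int}(M),\\
f=0&\text{on }\partial M,
\end{cases}
\end{equation}
for some constant $\kappa$. The scalar curvature $R$ is then constant, and each boundary component is umbilical with constant mean curvature $H=\kappa/|\nabla f|$. We write $\nu$ for the outward unit normal and $\II$ for the second fundamental form of $\partial M$.

Miao and Tam \cite{MT1,MT2} and Corvino, Eichmair and Miao \cite{CEM} obtained \eqref{VS} as the Euler--Lagrange equation of the volume among metrics with given constant scalar curvature and given boundary metric. The case $\kappa=0$ is the static vacuum equation. The model solutions are the geodesic balls in simply connected space forms, which we simply call \emph{geodesic balls}. Further examples include slabs in Schwarzschild spaces \cite{MT2}, static spaces with many horizons \cite{Many}, and the \emph{standard cylinder}. The latter is the product of $[0,\pi\sqrt{2/R}]$ with a two-sphere of curvature $R/2$, with $\kappa=0$ and $f=\sin(\sqrt{R/2}\,t)$.

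A central problem is to decide what distinguishes geodesic balls from the other solutions. The cosmic no-hair conjecture of Boucher, Gibbons and Horowitz \cite{BGH} is a question of this type, and the Besse conjecture \cite[Chapter 4]{Besse} is its counterpart on closed manifolds. In dimension three, Ambrozio \cite{Amb} classified the compact static manifolds whose traceless Ricci tensor has squared norm at most $R^2/6$. For $\kappa>0$, Baltazar and Ribeiro \cite{BR} showed that only geodesic balls have nonnegative sectional curvature, and He \cite{He} weakened the hypothesis to $\Ric\geq0$. More recently, Di\'ogenes, Gon\c calves and Ribeiro \cite{DGR} characterized the Euclidean ball and the hemisphere by equality in sharp eigenvalue estimates.

These results require either a curvature bound at every point or an exact equality. Our first theorem shows that in dimension three the sign of one boundary integral decides the question.

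\begin{theorem}\label{thmA}
Let $(M^3,g,f)$ be a compact $V$-static manifold, and set
\[
\J=\int_{\partial M}|\nabla f|\left(\Ric(\nu,\nu)+|\II|^2\right)dS_g.
\]
Then $\J>0$ if and only if $(M^3,g)$ is isometric to a geodesic ball. Moreover, $\J=0$ if and only if $\kappa=0$ and $(M^3,g)$ is covered by the standard cylinder.
\end{theorem}

Here $R$ and $\kappa$ may have any sign. Each of the three curvature hypotheses just recalled implies $\Ric(\nu,\nu)\geq0$, so Theorem \ref{thmA} contains the corresponding classifications.

For connected boundary it is known that $(R/6+H^2/4)|\partial M|\leq4\pi$, with equality exactly for geodesic balls; see \cite{BGH,CEM,BDRR}. Theorem \ref{thmA} turns this equality case into a gap.

\begin{corollary}\label{corGap}
Let $(M^3,g,f)$ be a compact $V$-static manifold with connected boundary. If
\[
\left(\frac R6+\frac{H^2}4\right)|\partial M|>\frac{4\pi}3,
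\]
then $(M^3,g)$ is isometric to a geodesic ball.
\end{corollary}

The constant is optimal, since it is attained by the quotient of the standard cylinder by a free involution exchanging its ends. For $\kappa=0$, this gap appears in the work of de Farias \cite{dF}; it is the counterpart of the Gursky--LeBrun estimate \cite{GL} for Einstein four-manifolds.

Next, recall that a \emph{CPE metric} is a closed connected manifold of constant scalar curvature with a nonconstant function $\phi$ satisfying $\mathcal L_g^*(\phi)=\Ric-\frac Rng$. The Besse conjecture asserts that it must be a round sphere. In dimension three, He \cite{He} proved this when $\Ric\geq0$; other conditions on the Ricci tensor are treated in \cite{LY}. It turns out that only the level set $\{\phi=-1\}$ matters.

\begin{corollary}\label{corCPE}
Let $(M^3,g,\phi)$ be a CPE metric. Suppose that
\[
\int_\Sigma\left(\Ric(\nu,\nu)+|\II|^2\right)dS_g\geq0
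\]
for every component $\Sigma$ of the smooth surface $\partial\{\phi<-1\}$. Then $(M^3,g)$ is isometric to a round sphere. In particular, this holds if $\Ric(\nabla\phi,\nabla\phi)\geq0$ on $\{\phi=-1\}$.
\end{corollary}

The analytic fact behind these results concerns the drifted Laplacian $L_f=f^{-1}\dv(f\nabla\,\cdot\,)$, whose first eigenvalue was estimated in \cite{DGR}. For $n=3$, define
\begin{align*}
\W&=\int_{\partial M}|\nabla f|\left(\frac R6+\frac{H^2}4\right)dS_g,\\
\Q(\varphi)&=\int_M\left(6f|\nabla\varphi|^2+(2Rf+3\kappa)\varphi^2\right)dV_g.
\end{align*}
The number $\W$ is positive whenever $R\geq0$.

\begin{theorem}\label{thmB}
Let $(M^3,g,f)$ be a compact $V$-static manifold with $\W>0$. Then, for every $\varphi\in C^\infty(M)$,
\begin{equation}\label{sob}
\Q(\varphi)\geq\left(48\,\W\int_Mf\varphi^4\,dV_g\right)^{1/2}.
\end{equation}
The constant is optimal on every geodesic ball and on every static manifold.
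\end{theorem}

As a consequence, we obtain an area estimate whose right-hand side does not grow with the number of boundary components.

\begin{corollary}\label{corArea}
Let $(M^3,g,f)$ be a compact $V$-static manifold with $\W>0$. Then $\pi_1(M)$ is finite and
\[
|\pi_1(M)|\,\W\leq4\pi\min_{\partial M}|\nabla f|.
\]
\end{corollary}

For $\kappa=0$, inequality \eqref{sob} is the classical sharp Sobolev inequality for the Einstein metric $g+f^2d\theta^2$, which is also the setting of \cite{Amb}. For $\kappa\neq0$, this metric is not Einstein and its scalar curvature is unbounded. Our proofs of Theorems \ref{thmA} and \ref{thmB} adapt to it the conformal method of Gursky \cite{G1,G2} and Gursky--LeBrun \cite{GL}. What makes this possible is a conformal identity for $\W$ (Lemma \ref{lemConf}), which also rules out a negative Yamabe constant.

We now turn to higher dimensions. There the known boundary estimates involve the total scalar curvature of $\partial M$, and they give area bounds under additional assumptions, for instance that $\partial M$ is Einstein; see \cite{CEM,BDR}. To our knowledge, the next result is the first sharp area bound for $\kappa>0$ and $n>3$ that assumes nothing about the boundary metric.

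\begin{theorem}\label{thmC}
Let $(M^4,g,f)$ be a compact $V$-static manifold with $\kappa>0$ and $R\geq0$. Then $\pi_1(M)$ is finite and
\begin{equation}\label{mink}
|\pi_1(M)|\left(\int_{\partial M}H\,dS_g\right)^2\leq72\pi^2\Vol(M).
\end{equation}
If $\partial M$ is connected, then
\begin{equation}\label{area4}
|\pi_1(M)|\,|\partial M|\leq2\pi^2\left(\frac3H\right)^3.
\end{equation}
Equality holds in either inequality if and only if $(M^4,g)$ is isometric to a Euclidean ball.
\end{theorem}

The proof integrates over geodesic chords, as in Croke's proof of the isoperimetric inequality for nonpositively curved four-manifolds \cite{Croke}. Here no curvature bound is available. Its place is taken by a sharp upper bound for the Jacobian along a chord (Lemma \ref{lemChord}), which follows from \eqref{VS} in every dimension. That bound also gives the following inequality, where $d$ is the distance in $M$ and $\omega_m$ is the volume of the unit $m$-sphere.

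\begin{theorem}\label{thmD}
Let $(M^n,g,f)$, $n\geq3$, be a compact $V$-static manifold with $\kappa>0$ and $R\geq0$. Then, for every $x\in\partial M$,
\begin{equation}\label{riesz}
H(x)\int_{\partial M}\frac{H(y)}{d(x,y)^{n-3}}\,dS_g(y)\leq4(n-1)\,\omega_{n-2}.
\end{equation}
Equality holds at some point $x$ if and only if $(M^n,g)$ is isometric to a Euclidean ball.
\end{theorem}

In the scalar flat case, Theorems \ref{thmC} and \ref{thmD} show that the Euclidean ball has the \emph{largest} boundary area for its volume.

\begin{corollary}\label{corIso}
Let $(M^n,g,f)$, $n\in\{3,4\}$, be a compact scalar flat $V$-static manifold. Then
\[
|\partial M|^n\leq n^{n-1}\omega_{n-1}\Vol(M)^{n-1},
\]
with equality if and only if $(M^n,g)$ is isometric to a Euclidean ball.
\end{corollary}

If $R=0$ and $\partial M$ is connected, the first fourth-order Steklov eigenvalue is $q_1=|\partial M|/\Vol(M)$ by \cite{DGR}. Thus, in this class and for $n\in\{3,4\}$, the ball is the unique maximizer of $q_1^{n-1}|\partial M|$. For $n=3$ the maximum is $36\pi$, while Corollary \ref{corGap} gives at most $12\pi$ for every other solution.

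We do not settle the Besse conjecture or the three-dimensional cosmic no-hair conjecture, since Theorem \ref{thmA} does not classify the solutions with $\J<0$. We also do not know whether Corollary \ref{corIso} holds for $n\geq5$.

\medskip

Section \ref{prelim} collects the basic identities and proves the key lemmas. The results stated above are proved in Section \ref{proofs}.

\section{Background}\label{prelim}

Throughout, $E=\Ric-\frac Rng$ denotes the traceless Ricci tensor and $(\cdot)^\circ$ the traceless part of a symmetric tensor. We use the following facts from \cite[Proposition 2.1]{CEM} and \cite{MT1}. The scalar curvature of a $V$-static manifold is constant, so $\dv E=0$. The metric is analytic in $\operatorname{int}(M)$. On each component $\Sigma_j$ of $\partial M$, the function $|\nabla f|$ equals a positive constant $c_j$.

Equation \eqref{VS} is equivalent to
\begin{equation}\label{hess}
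\nabla^2f=f\Ric-\frac{Rf+\kappa}{n-1}\,g,
\end{equation}
that is, to
\begin{equation}\label{split}
(\nabla^2f)^\circ=fE,\qquad\Delta f=-\frac{Rf+n\kappa}{n-1}.
\end{equation}
In particular, $\II=\frac H{n-1}g$ with $H=\kappa/|\nabla f|$. Integrating $\Delta f$, we see that $R=0$ forces $\kappa>0$, and that
\begin{equation}\label{HK}
\int_{\partial M}\frac{dS_g}H\geq\frac n{n-1}\Vol(M)\qquad\text{if }\kappa>0\text{ and }R\geq0,
\end{equation}
with equality when $R=0$. Integrating $\dv(E(\nabla f))=f|E|^2$ gives
\begin{equation}\label{poh}
\int_Mf|E|^2\,dV_g=-\int_{\partial M}|\nabla f|\,E(\nu,\nu)\,dS_g.
\end{equation}

For an umbilical surface in any three-manifold, the Gauss equation reads
\begin{equation}\label{gauss}
K^{\Sigma}=\frac R6+\frac{H^2}4-E(\nu,\nu).
\end{equation}
Moreover, $\Ric(\nu,\nu)+|\II|^2=2(R/6+H^2/4)+E(\nu,\nu)$. Hence, for $n=3$, identity \eqref{poh} and the Gauss--Bonnet theorem yield
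\begin{equation}\label{WJ}
\W+\int_Mf|E|^2\,dV_g=2\pi\sum_jc_j\chi(\Sigma_j),\qquad\J=2\W-\int_Mf|E|^2\,dV_g.
\end{equation}

The next lemma is \cite[Theorem 1.1]{MT2} when $\kappa>0$. We recall the argument, which works for every $\kappa$.

\begin{lemma}\label{lemEin}
A compact $V$-static manifold with $E\equiv0$ is isometric to a geodesic ball.
\end{lemma}

\begin{proof}
Put $K=\frac R{n(n-1)}$ and $k=\frac\kappa{n-1}$, so that $\nabla^2f=-(Kf+k)g$. Let $p$ be a maximum point of $f$ and let $r=d(p,\partial M)$. Along each unit speed geodesic $\gamma$ from $p$ we have $f=F(t)$ and $\nabla f=F'(t)\gamma'$, where
\[
F''=-KF-k,\qquad F(0)=f(p),\qquad F'(0)=0.
\]
Thus all these geodesics first reach $\partial M$ at time $r$. Also, $F'$ is a negative multiple of the solution $s$ of $s''+Ks=0$, $s(0)=0$, $s'(0)=1$. Since $r$ is the first zero of $F$ and $\nabla f\neq0$ on $\partial M$, we have $F'<0$ on $(0,r]$.

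The geodesics from $p$ are therefore integral curves of $-\nabla f/|\nabla f|$, and the level sets of $f$ are umbilical with principal curvatures $s'/s$. It follows that $\exp_p$ embeds the closed ball of radius $r$, with metric $dt^2+s(t)^2g_{\mathbb S^{n-1}}$, isometrically into $M$. It maps boundary to boundary, so it is onto.
\end{proof}

\subsection{Bochner-type formula}

Let $n=3$, and let $C_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik}$ be the Cotton tensor. All its traces vanish. Formula \eqref{boch} below is due to Ambrozio \cite{Amb} for $\kappa=0$ and to Baltazar and Ribeiro \cite{BR} in general. Inequality \eqref{kato} is a three-dimensional form of the refined Kato inequality in \cite{GL}. We prove both, since the constants matter.

\begin{lemma}\label{lemBoch}
On a three-dimensional $V$-static manifold, the function $u=|E|^2$ satisfies
\begin{equation}\label{boch}
\dv(f\nabla u)=f\left(2|\nabla E|^2+|C|^2+12\tr E^3\right)+(2Rf+3\kappa)u
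\end{equation}
and
\begin{equation}\label{kato}
\frac56|\nabla u|^2\leq u\left(2|\nabla E|^2+|C|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Write $f_i=\nabla_if$ and $h=(Rf+3\kappa)/6$, so that $\nabla^2f=fE-hg$. We insert this into the Ricci identity $\nabla_i\nabla_jf_k-\nabla_j\nabla_if_k=R_{ijkl}f_l$, where
\[
R_{ijkl}=\frac R6(g_{ik}g_{jl}-g_{il}g_{jk})+E_{ik}g_{jl}+g_{ik}E_{jl}-E_{il}g_{jk}-g_{il}E_{jk}.
\]
This gives
\begin{equation}\label{cotton}
fC_{ijk}=2(E_{ik}f_j-E_{jk}f_i)+g_{ik}E_{jl}f_l-g_{jk}E_{il}f_l.
\end{equation}
Set $q=f_iC_{ijk}E_{jk}$. Contracting \eqref{cotton} with $C$, we get $f|C|^2=-4q$. Applying $\nabla_i$ to \eqref{cotton} and contracting with $E_{jk}$, we get
\[
fE_{jk}\nabla_iC_{ijk}+q=3f\tr E^3+3hu-\tfrac12\langle\nabla f,\nabla u\rangle-q.
\]
Finally, commuting derivatives and using $\dv E=0$,
\[
\langle E,\Delta E\rangle=E_{jk}\nabla_iC_{ijk}+\tfrac R2u+3\tr E^3.
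\]
Substituting these three relations into
\[
\dv(f\nabla u)=2f|\nabla E|^2+2f\langle E,\Delta E\rangle+\langle\nabla f,\nabla u\rangle
\]
proves \eqref{boch}.

For \eqref{kato}, let $B$ be the full symmetrization of $\nabla E$. It is trace free, and
\[
\nabla_iE_{jk}=B_{ijk}+\tfrac13(C_{ijk}+C_{ikj}),\qquad|\nabla E|^2=|B|^2+\tfrac13|C|^2.
\]
Given a unit vector $e$, put $y=E(e)$ and define the trace free tensors
\begin{align*}
U_{ijk}&=\tfrac13(e_iE_{jk}+e_jE_{ik}+e_kE_{ij})-\tfrac2{15}(y_ig_{jk}+y_jg_{ik}+y_kg_{ij}),\\
D_{ijk}&=e_iE_{jk}-e_jE_{ik}+\tfrac12(y_ig_{jk}-y_jg_{ik}).
\end{align*}
Then $|U|^2=\frac13u+\frac25|y|^2$ and $|D|^2=2u-3|y|^2$. Moreover,
\[
\tfrac12e(u)=\langle B,U\rangle+\tfrac13\langle C,D\rangle.
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac14e(u)^2\leq\left(|B|^2+\tfrac56|C|^2\right)\left(|U|^2+\tfrac2{15}|D|^2\right)=\tfrac35u\left(|\nabla E|^2+\tfrac12|C|^2\right),
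\]
which is \eqref{kato}.
\end{proof}

\subsection{A conformal identity}

We keep $n=3$. For a positive function $v\in C^2(M)$, set
\[
\tilde g=v^2g,\qquad\tilde f=vf,\qquad Z=v\,(\nabla^2v^{-1})^\circ,
\]
and mark the quantities of $\tilde g$ with a tilde. The boundary remains umbilical, and $|\tilde\nabla\tilde f|_{\tilde g}=c_j$ on $\Sigma_j$. The standard transformation laws and \eqref{split} give
\begin{equation}\label{laws}
\tilde E=E+Z,\qquad(\tilde\nabla^2\tilde f)^\circ=\tilde f\,(E-Z).
\end{equation}

In $\operatorname{int}(M)$, define
\[
S=R-\frac{2\Delta f}f=2R+\frac{3\kappa}f,\qquad\tilde S=\tilde R-\frac{2\tilde\Delta\tilde f}{\tilde f}.
\]
These are the scalar curvatures of the four-dimensional metrics $g+f^2d\theta^2$ and $v^2(g+f^2d\theta^2)$. Therefore
\begin{equation}\label{yam}
\tilde S=v^{-3}(-6L_fv+Sv).
\end{equation}
Since $f$ vanishes on $\partial M$, an integration by parts gives
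\begin{equation}\label{cov}
\Q(v\varphi)=\int_M\tilde f\left(6|\tilde\nabla\varphi|_{\tilde g}^2+\tilde S\varphi^2\right)dV_{\tilde g}.
\end{equation}

\begin{lemma}\label{lemConf}
Let $(M^3,g,f)$ be a compact $V$-static manifold, and let $v\in C^2(M)$ be a positive function such that $\tilde H=0$. Then
\begin{equation}\label{conf1}
6\W\leq-\int_M\tilde S\,\tilde\Delta\tilde f\,dV_{\tilde g}
\end{equation}
and
\begin{equation}\label{conf2}
48\W\leq\int_Mf\,(v^2\tilde S)^2\,dV_g.
\end{equation}
If equality holds in \eqref{conf2}, then $\mathcal L_{\tilde g}^*(\tilde f)=0$.
\end{lemma}

\begin{proof}
First let $v$ be smooth, with no condition on $\tilde H$. By \eqref{laws},
\[
\int_M\langle\tilde E,\tilde\nabla^2\tilde f\rangle_{\tilde g}\,dV_{\tilde g}=\int_Mf\left(|E|^2-|Z|^2\right)dV_g.
\]
We integrate the left-hand side by parts twice, using $\dv_{\tilde g}\tilde E=\frac16d\tilde R$. It becomes
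\[
\sum_jc_j\int_{\Sigma_j}\left(\frac{\tilde R}6-\tilde E(\tilde\nu,\tilde\nu)\right)dS_{\tilde g}+\frac16\int_M\tilde R\,\tilde\Delta\tilde f\,dV_{\tilde g}.
\]
By \eqref{gauss} and the Gauss--Bonnet theorem, the integral over $\Sigma_j$ equals $2\pi\chi(\Sigma_j)-\frac14\int_{\Sigma_j}\tilde H^2\,dS_{\tilde g}$. When we compare with \eqref{WJ}, both the Euler characteristics and the integral of $f|E|^2$ cancel, leaving
\begin{equation}\label{ident}
\W+\int_Mf|Z|^2\,dV_g=\frac14\sum_jc_j\int_{\Sigma_j}\tilde H^2\,dS_{\tilde g}-\frac16\int_M\tilde R\,\tilde\Delta\tilde f\,dV_{\tilde g}.
\end{equation}
Both sides are continuous in $v$ for the $C^2$ norm, so \eqref{ident} holds for every positive $v\in C^2(M)$.

Now assume $\tilde H=0$. Inequalities \eqref{conf1} and \eqref{conf2} follow from \eqref{ident}, from $\tilde f\,dV_{\tilde g}=v^4f\,dV_g$, and from
\[
-\tilde R\,\tilde\Delta\tilde f=-\tilde S\,\tilde\Delta\tilde f-\frac{2(\tilde\Delta\tilde f)^2}{\tilde f}=\frac{\tilde f}8\left[\tilde S^2-\Big(\tilde R+\frac{2\tilde\Delta\tilde f}{\tilde f}\Big)^2\right].
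\]
Equality in \eqref{conf2} forces $Z=0$ and $2\tilde\Delta\tilde f=-\tilde R\tilde f$. In view of \eqref{laws}, these say that $\mathcal L_{\tilde g}^*(\tilde f)=0$.
\end{proof}

The following consequence is the main step towards Theorems \ref{thmA} and \ref{thmB}.

\begin{proposition}\label{propKey}
Let $(M^3,g,f)$ be a compact $V$-static manifold with $\W>0$. Then $\Q\geq0$. Furthermore, let $\Psi\geq0$ be a Lipschitz function, and let $\varphi_i\in C^\infty(M)$ converge uniformly to $\varphi\not\equiv0$, with
\begin{equation}\label{hyp}
\limsup_{i\to\infty}\left(\Q(\varphi_i)-\int_Mf\Psi\varphi_i^2\,dV_g\right)\leq0.
\end{equation}
Then
\begin{equation}\label{key}
48\W\leq\int_Mf\Psi^2\,dV_g.
\end{equation}
If equality holds in \eqref{key}, then $v=|\varphi|$ is a positive $C^2$ function for which $\tilde H=0$, $v^2\tilde S=\Psi$ and $\mathcal L_{\tilde g}^*(\tilde f)=0$.
\end{proposition}

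\begin{proof}
\emph{Step 1: passage to a closed manifold.} Choose a smooth $v_0>0$ with $\partial_\nu v_0=-\frac H2v_0$ on $\partial M$. Denote by $g_0$, $f_0$, $S_0$ the corresponding $\tilde g$, $\tilde f$, $\tilde S$. The boundary is totally geodesic for $g_0$. Along $\partial M$, the Hessian of $f_0$ is a multiple of $g_0$ by \eqref{laws}, and its tangential part vanishes. Hence the whole Hessian vanishes there. It follows that $S_0\in C^\infty(M)$ and that, in Fermi coordinates $(t,x)$ near $\Sigma_j$,
\begin{equation}\label{fermi}
g_0=dt^2+\sigma_t,\qquad\sigma_t=\sigma_0+O(t^2),\qquad f_0=c_jt+O(t^3).
\end{equation}

Let $N$ be the closed four-manifold obtained from $M\times\mathbb S^1$ by collapsing each circle over $\partial M$ to a point. Near these points we use the coordinates $(t\cos\theta,t\sin\theta,x)$. Choose a smooth function $\rho$ on $M$, positive in the interior and equal to $t$ near $\partial M$. By \eqref{fermi}, the metric $g_0+\rho^2d\theta^2$ and the positive density $f_0/\rho$ are of class $C^{1,1}$ on $N$. The associated weighted Laplacian $L$ is thus uniformly elliptic, with Lipschitz coefficients. On $\mathbb S^1$-invariant functions it coincides with the drifted Laplacian of $(g_0,f_0)$.

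For $s\in[0,1]$, let $\lambda(s)$ be the lowest eigenvalue on $N$ of
\[
P_s=-6L+S_0-s\,v_0^{-2}\Psi.
\]
It is simple and depends continuously on $s$. Its eigenfunction is positive, $\mathbb S^1$-invariant and, by Schauder theory, of class $C^{2,\alpha}$. By \eqref{cov}, the quadratic form of $P_s$ at $\psi/v_0$, for $\psi\in C^\infty(M)$, equals
\[
2\pi\left(\Q(\psi)-s\int_Mf\Psi\psi^2\,dV_g\right).
\]

A positive invariant $w\in C^2(N)$ defines a function in $C^2(M)$ with $\partial_\nu w=0$. For $v=v_0w$ we therefore have
\begin{equation}\label{transfer}
\tilde H=0,\qquad\tilde S=w^{-3}P_0w,
\end{equation}
where the second equation is \eqref{yam} with background $(g_0,f_0)$.

\smallskip
\emph{Step 2: $\lambda(0)\geq0$.} Suppose that $\lambda(0)<0$. A small multiple of the first eigenfunction is then a subsolution of $P_0w=-w^3$, and a large constant is a supersolution. Monotone iteration gives a positive invariant solution $w\in C^{2,\alpha}(N)$. For $v=v_0w$ we have $\tilde S=-1$, and \eqref{conf1} yields
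\[
6\W\leq\int_M\tilde\Delta\tilde f\,dV_{\tilde g}=-\sum_jc_j|\Sigma_j|_{\tilde g}<0.
\]
This contradicts $\W>0$. Hence $\lambda(0)\geq0$, and so $\Q\geq0$.

\smallskip
\emph{Step 3: conclusion.} By \eqref{hyp}, the functions $\varphi_i/v_0$ are bounded in $H^1(N)$. Their limit $\varphi/v_0$ thus belongs to $H^1(N)$, and the quadratic form of $P_1$ is nonpositive at it. So $\lambda(1)\leq0$, and $\lambda(s)=0$ for some $s\in[0,1]$. Let $w>0$ solve $P_sw=0$ and put $v=v_0w$. By \eqref{transfer}, $v^2\tilde S=s\Psi$. Now \eqref{conf2} gives
\[
48\W\leq s^2\int_Mf\Psi^2\,dV_g,
\]
which proves \eqref{key}.

If equality holds in \eqref{key}, then $s=1$ and equality holds in \eqref{conf2}. Since $\lambda(1)=0$, the function $\varphi/v_0$ is a first eigenfunction of $P_1$, and we may take $w=|\varphi|/v_0$. The last assertion now follows from \eqref{transfer} and Lemma \ref{lemConf}.
\end{proof}

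\subsection{Jacobian comparison along chords}

We return to arbitrary $n\geq3$ and assume that $\kappa>0$ and $R\geq0$. Put $k=\kappa/(n-1)$. A \emph{chord} is a unit speed geodesic $\gamma:[0,T]\to M$ that meets $\partial M$ exactly at its endpoints $x=\gamma(0)$ and $y=\gamma(T)$. We write
\[
a=-\langle\gamma'(0),\nu\rangle,\qquad b=\langle\gamma'(T),\nu\rangle.
\]
By \eqref{hess}, $(f\circ\gamma)''=-k<0$ at both endpoints. Since $f\geq0$, the numbers $a$ and $b$ are positive. Let $A(t)$ be the normal Jacobi tensor along $\gamma$ with $A(0)=0$ and $A'(0)=I$.

\begin{lemma}\label{lemChord}
If no point of $\gamma((0,T))$ is conjugate to $x$ along $\gamma$, then
\begin{equation}\label{chord}
\det A(T)\leq\frac{4(n-1)^2}{H(x)H(y)}\,ab\,T^{n-3}.
\end{equation}
If equality holds, then $A(t)=tI$ on $[0,T]$. In a Euclidean ball, equality holds for every chord.
\end{lemma}

\begin{proof}
We may assume that $\det A(T)>0$. Set $\eta=\log(t^{1-n}\det A)$, so that $\eta=O(t^2)$ as $t\to0$. The trace of the Riccati equation reads
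\[
(t\eta)''=-t\Ric(\gamma',\gamma')-t\left|A'A^{-1}-t^{-1}I\right|^2.
\]
Integrating twice, with $w(t)=t(T-t)$, we obtain
\begin{equation}\label{ricc}
T\eta(T)\leq-\int_0^Tw\Ric(\gamma',\gamma')\,dt.
\end{equation}
Equality holds only if $A(t)=tI$.

The function $F=f\circ\gamma$ has simple zeros at $0$ and $T$. Thus $F=\frac k2we^\xi$ for a smooth function $\xi$ on $[0,T]$. From \eqref{hess} and $R\geq0$,
\[
w\Ric(\gamma',\gamma')\geq w\,\frac{F''+k}F=-2+2w'\xi'+w\xi''+w(\xi')^2+2e^{-\xi}.
\]
Two integrations by parts give
\[
\int_0^T(2w'\xi'+w\xi'')\,dt=\int_0^Tw'\xi'\,dt=-T\big(\xi(0)+\xi(T)\big)+2\int_0^T\xi\,dt.
\]
Consequently,
\[
\int_0^Tw\Ric(\gamma',\gamma')\,dt\geq-T\big(\xi(0)+\xi(T)\big)+\int_0^T\left(w(\xi')^2+2(e^{-\xi}-1+\xi)\right)dt.
\]
The last integrand is nonnegative, so \eqref{ricc} implies $\eta(T)\leq\xi(0)+\xi(T)$. Finally, since $|\nabla f|=(n-1)k/H$ on $\partial M$,
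\[
e^{\xi(0)}=\frac{2F'(0)}{kT}=\frac{2(n-1)a}{H(x)T},\qquad e^{\xi(T)}=\frac{2(n-1)b}{H(y)T}.
\]
This proves \eqref{chord}, and equality forces equality in \eqref{ricc}. In a Euclidean ball, $\eta$ and $\xi$ vanish identically.
\end{proof}

We now integrate this estimate. Let $\hat M$ be a connected Riemannian covering of $M$, with distance $\hat d$, and fix $x\in\partial\hat M$. Let $S_x^+$ be the open hemisphere of inward unit vectors at $x$. For $e\in S_x^+$, let $T(e)\in(0,\infty]$ be the first time at which the geodesic with initial velocity $e$ returns to the boundary. On the open set $\{T<\infty\}$, the exit map $e\mapsto y(e)$ is smooth and has Jacobian $|\det A(T)|/b$.

Let $G_x\subset S_x^+$ be the set of directions of minimizing chords. The boundary is strictly convex, so every point of $\partial\hat M\setminus\{x\}$ is joined to $x$ by a minimizing chord; see \cite[Chapter 3]{PSU}. Lemma \ref{lemChord} applies to these chords. By the area formula, for every real $m$,
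\begin{equation}\label{master}
H(x)\int_{\partial\hat M}H(y)\,\hat d(x,y)^m\,dS(y)\leq4(n-1)^2\int_{G_x}T^{m+n-3}\,a\,de.
\end{equation}

\begin{lemma}\label{lemEq}
Suppose that $G_x$ has full measure in $S_x^+$ and that, for some $m$, the two sides of \eqref{master} are finite and equal. Then $(M^n,g)$ is isometric to a Euclidean ball.
\end{lemma}

\begin{proof}
Equality holds in \eqref{chord} for almost every $e\in S_x^+$. By continuity, $A(t)=tI$ for all small $t$ and all $e$ close to $-\nu$. Hence $\exp_x$ is a local isometry on a nonempty open set. By analyticity $g$ is flat, and Lemma \ref{lemEin} applies.
\end{proof}

\section{Proof of the Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
For a geodesic ball, \eqref{WJ} gives $\J=2\W=8\pi|\nabla f|_{\partial M}>0$. For a manifold covered by the standard cylinder, $\Ric(\nu,\nu)$ and $\II$ vanish, so $\J=0$. By Lemma \ref{lemEin}, it remains to show that if $E\not\equiv0$ and $\J\geq0$, then $\kappa=0$ and $M$ is covered by the standard cylinder. Under these assumptions, \eqref{WJ} gives
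\begin{equation}\label{assume}
0<\int_Mf|E|^2\,dV_g\leq2\W.
\end{equation}

Put $u=|E|^2$ and $\Psi=2\sqrt6\,|E|$. For $\varepsilon>0$, let $\varphi_\varepsilon=(u+\varepsilon)^{1/6}$. Since $E$ is trace free, $\tr E^3\geq-|E|^3/\sqrt6$. Lemma \ref{lemBoch} therefore yields
\begin{align*}
6\dv(f\nabla\varphi_\varepsilon)&=(u+\varepsilon)^{-5/6}\left(\dv(f\nabla u)-\frac56\,\frac{f|\nabla u|^2}{u+\varepsilon}\right)\\
&\geq(u+\varepsilon)^{-5/6}\,(2Rf+3\kappa-f\Psi)\,u.
\end{align*}
We multiply by $\varphi_\varepsilon$ and integrate. There is no boundary term, because $f=0$ on $\partial M$. Since
\[
0\leq\varphi_\varepsilon^2-u(u+\varepsilon)^{-2/3}\leq\varepsilon^{1/3},
\]
we obtain
\[
\Q(\varphi_\varepsilon)-\int_Mf\Psi\varphi_\varepsilon^2\,dV_g\leq\varepsilon^{1/3}\int_M|2Rf+3\kappa-f\Psi|\,dV_g.
\]
As $\varepsilon\to0$, the functions $\varphi_\varepsilon$ converge uniformly to $|E|^{1/3}\not\equiv0$. Proposition \ref{propKey} then gives
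\[
48\W\leq\int_Mf\Psi^2\,dV_g=24\int_Mf|E|^2\,dV_g.
\]
By \eqref{assume}, this is an equality.

The equality case of Proposition \ref{propKey} shows that $v=|E|^{1/3}$ is positive, hence smooth, and that $(M,\tilde g,\tilde f)$ is static with $v^2\tilde S=\Psi$. A static metric has constant scalar curvature, so $\tilde S=2\tilde R$ is constant. On the other hand,
\[
\tilde S=v^{-2}\Psi=2\sqrt6\,v.
\]
Thus $v$ is constant, and $\tilde H=0$ gives $H=0$, that is, $\kappa=0$. The equation $v^2\tilde S=\Psi$ now reads $2R=2\sqrt6\,|E|$. Hence $R>0$ and $|E|^2=R^2/6$.

By \cite[Theorem A]{Amb}, a compact oriented static three-manifold with $R>0$ and $|E|^2\leq R^2/6$ is either a hemisphere or covered by the standard cylinder. We apply this to $M$, or to its orientation cover. Since $E\neq0$, the second alternative holds.
\end{proof}

\subsection{Proof of Corollary \ref{corGap}}

\begin{proof}
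Let $c=|\nabla f|_{\partial M}$. The two identities in \eqref{WJ} give
\[
\J=3\W-2\pi c\,\chi(\partial M)\geq3c\left[\left(\frac R6+\frac{H^2}4\right)|\partial M|-\frac{4\pi}3\right]>0.
\]
The conclusion follows from Theorem \ref{thmA}.
\end{proof}

\subsection{Proof of Corollary \ref{corCPE}}

\begin{proof}
The trace of the CPE equation is $2\Delta\phi=-R\phi$, so $R>0$. The function $f=-1-\phi$ satisfies $\mathcal L_g^*(f)=\kappa g$ with $\kappa=R/3>0$. By \eqref{hess}, a critical point of $f$ in $\{f=0\}$ is a nondegenerate local maximum. Such a point is an isolated zero and does not lie in the closure of $\{f>0\}$. Hence $\{f=0\}$ has empty interior, and the closure of each component of $\{f>0\}$ is a compact $V$-static manifold with smooth boundary.

Since $|\nabla f|$ is constant on each boundary component, the hypothesis gives $\J\geq0$ on each of these manifolds. As $\kappa\neq0$, Theorem \ref{thmA} shows that they are geodesic balls. Thus $E=0$ on the possibly empty set $\{f>0\}$. On the closed manifold $M$,
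\[
\int_Mf|E|^2\,dV_g=\int_M\langle E,\nabla^2f\rangle\,dV_g=0,
\]
so $E$ vanishes on $\{f<0\}$ as well. Therefore $E\equiv0$ and $\nabla^2\phi=-\frac R6\phi g$. By Obata's theorem \cite{Obata}, $(M^3,g)$ is a round sphere.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}
Let $\varphi\in C^\infty(M)$ be nonzero. By Proposition \ref{propKey}, $\Q(\varphi)\geq0$. The function
\[
\Psi=\frac{\Q(\varphi)}{\int_Mf\varphi^4\,dV_g}\,\varphi^2
\]
is therefore nonnegative, and it satisfies \eqref{hyp} with $\varphi_i=\varphi$. For this choice, \eqref{key} is exactly \eqref{sob}.

We turn to optimality. If $\kappa=0$, integrating $\Delta f=-Rf/2$ gives $\W=\frac{R^2}{12}\int_Mf\,dV_g$. Hence constants give equality in \eqref{sob}.

For the remaining assertion, we test \eqref{sob} with functions concentrating at a point $p\in\Sigma_j$. Let $(t,x)$ be Fermi coordinates centered at $p$, with $x$ normal coordinates on $\Sigma_j$. For a nonzero radial function $\zeta\in C_c^\infty(\mathbb R^4)$, put $\varphi_\varepsilon(t,x)=\zeta(\varepsilon^{-1}(t,0,x))$. Since $f=c_jt+O(t^2)$,
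\begin{align*}
\Q(\varphi_\varepsilon)&=\frac{c_j\varepsilon^2}{2\pi}\left(6\int_{\mathbb R^4}|\nabla\zeta|^2+O(\varepsilon)\right),\\
\int_Mf\varphi_\varepsilon^4\,dV_g&=\frac{c_j\varepsilon^4}{2\pi}\left(\int_{\mathbb R^4}\zeta^4+O(\varepsilon)\right).
\end{align*}
By the sharp Euclidean Sobolev inequality \cite{Tal}, the infimum of $6\int|\nabla\zeta|^2/(\int\zeta^4)^{1/2}$ over such functions is $8\sqrt6\,\pi$. Thus any constant that can replace $48\W$ in \eqref{sob} is at most
\[
\frac{c_j}{2\pi}\,(8\sqrt6\,\pi)^2=192\pi c_j.
\]
In particular,
\begin{equation}\label{Wc}
\W\leq4\pi c_j\qquad\text{for every }j.
\end{equation}
On a geodesic ball, \eqref{Wc} is an equality by \eqref{WJ}, so the constant is optimal there.
\end{proof}

\subsection{Proof of Corollary \ref{corArea}}

\begin{proof}
A connected covering of $M$ of finite degree $\ell$ is again a compact $V$-static manifold. Passing to it multiplies $\W$ by $\ell$ and does not change $\min_{\partial M}|\nabla f|$. By \eqref{Wc},
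\[
\ell\,\W\leq4\pi\min_{\partial M}|\nabla f|.
\]
Fundamental groups of compact three-manifolds are residually finite, by \cite{Hempel} and geometrization. Since the degrees $\ell$ are bounded, $\pi_1(M)$ is finite, and we may take $\ell=|\pi_1(M)|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{proof}
We apply \eqref{master} on the universal covering, with $n=4$ and $m=0$. Identifying the directions at $x\in\partial M$ with those at a lift of $x$, we obtain
\begin{equation}\label{pre}
|\pi_1(M)|\,H(x)\int_{\partial M}H\,dS_g\leq36\int_{G_x}Ta\,de\leq36\int_{S_x^+}Ta\,de.
\end{equation}
The geodesic flow maps the set $\{(x,e,t):x\in\partial M,\ e\in S_x^+,\ 0<t<T(e)\}$ injectively into the unit tangent bundle of $M$. It pulls the Liouville measure back to $a\,dS_g\,de\,dt$. This is Santal\'o's formula (see \cite{Croke,PSU}), and it gives
\[
\int_{\partial M}\int_{S_x^+}Ta\,de\,dS_g\leq2\pi^2\Vol(M).
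\]
Integrating \eqref{pre} over $\partial M$, we conclude that $\pi_1(M)$ is finite and that \eqref{mink} holds. If $\partial M$ is connected, then \eqref{HK} reads $\Vol(M)\leq\frac3{4H}|\partial M|$, and \eqref{area4} follows.

Equality in \eqref{area4} implies equality in \eqref{mink}. In that case, the three terms of \eqref{pre} are finite and equal for almost every $x$. Since $Ta>0$, the set $G_x$ has full measure, and Lemma \ref{lemEq} shows that $M$ is a Euclidean ball. Conversely, the unit ball has $H=3$, $|\partial M|=2\pi^2$ and $\Vol(M)=\pi^2/2$, which gives equality in both scale invariant inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

\begin{proof}
Take $\hat M=M$ and $m=3-n$ in \eqref{master}. Since
\[
\int_{G_x}a\,de\leq\int_{S_x^+}a\,de=\frac{\omega_{n-2}}{n-1},
\]
we obtain \eqref{riesz}. If equality holds, then $G_x$ has full measure and Lemma \ref{lemEq} applies. Conversely, in a Euclidean ball every chord is minimizing, the exit map is injective and \eqref{chord} is an equality. Hence equality holds in \eqref{riesz}.
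\end{proof}

\subsection{Proof of Corollary \ref{corIso}}

\begin{proof}
Since $R=0$, we have $\kappa>0$ and equality in \eqref{HK}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|\partial M|^2\leq\frac n{n-1}\Vol(M)\int_{\partial M}H\,dS_g.
\end{equation}
For $n=4$, we square \eqref{CS} and use \eqref{mink}. This gives
\[
|\partial M|^4\leq128\pi^2\Vol(M)^3.
\]
For $n=3$, let $H_{\max}$ be the maximum of $H$. Theorem \ref{thmD} gives $H_{\max}\int_{\partial M}H\,dS_g\leq16\pi$, and equality in \eqref{HK} gives $|\partial M|\leq\frac32H_{\max}\Vol(M)$. Multiplying the latter inequality by \eqref{CS}, we find
\[
|\partial M|^3\leq36\pi\Vol(M)^2.
\]
These are the stated inequalities. Equality forces equality in Theorem \ref{thmC} or Theorem \ref{thmD}, so $M$ is a Euclidean ball. Conversely, Euclidean balls give equality.
\end{proof}

\end{document}
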